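\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\rotatebox[origin=c]{180}{\sf R}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Int}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\title{Craig Interpolation with Optimal Error Bounds\\
for Stochastic Boolean Satisfiability Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Teige and Fr\"anzle showed how to extract a generalized Craig interpolant from
a resolution derivation for a stochastic Boolean satisfiability (SSAT) formula
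$\Q:(A\wedge B)$. Such an interpolant is unconstrained wherever $A$ and $B$ are
both satisfiable, however small the probability $p$ of the formula may be.
This article constructs generalized interpolants $\Int$ for which
$A\wedge\neg\Int$ and $\Int\wedge B$ have probability at most $\alpha$ and
$\beta$. We prove that they exist whenever $\alpha\beta\ge 2^kp$, where $k$
counts certain critical variables of the prefix, and that the factor $2^k$ is
optimal. This determines all shapes of prefixes that admit error bounds
independent of the number of variables.

We then compute such interpolants with linearly many gates. For every prefix, a
derivation with $t$ satisfying leaves gives $\alpha\beta=t^2p$, and the optimal
$\alpha\beta=tp$ if its satisfying part is a tree. For the prefixes of bounded
model checking we obtain $\alpha\beta=p$, even from derivations that only prove
an upper bound. For such derivations and general prefixes with $k=0$, no
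polynomial-time algorithm comes within a factor $2^{n^{1-\varepsilon}}$ of this
bound on $n$ variables unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{abstract}

\section*{Introduction}

\emph{Stochastic Boolean satisfiability} (SSAT), due to
Papadimitriou~\cite{Pap85}, combines existential quantifiers with randomized
ones. The value of a formula is the largest probability of satisfaction that the
existential variables can achieve. Probabilistic planning and step-bounded
reachability in Markov decision processes are typical problems of this
form~\cite{LMP01,TF12}.

A \emph{Craig interpolant}~\cite{Cra57} of an unsatisfiable conjunction
$A\wedge B$ is a formula $\Int$ over the shared variables such that
$A\wedge\neg\Int$ and $\Int\wedge B$ are both unsatisfiable. It splits one
claim into two claims about the parts. Interpolants can be read off resolution
refutations~\cite{Kra97,Pud97}, which is the basis of McMillan's model checking
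procedure~\cite{McM03}.

In the stochastic setting, $A\wedge B$ is usually satisfiable with a small
probability $p$. Teige and Fr\"anzle~\cite{TF12} therefore introduced
\emph{generalized Craig interpolants}, which have to separate $A$ from $B$ only
outside the projection of the common models. Their main result is that a
generalized interpolant can be computed from any derivation in their calculus
of \emph{S-resolution}~\cite{TF10}, and that one of the two formulae
$A\wedge\neg\Int$ and $\Int\wedge B$ can be made
unsatisfiable~\cite[Corollaries~3.5 and~3.6]{TF12}. The number $p$ plays no role
in this guarantee. The other formula may have probability $1$ while $p$ is
arbitrarily small.

Mahdi and Fr\"anzle~\cite{MF14} carried generalized interpolation over to
stochastic satisfiability modulo theories. Real-valued interpolants have been
studied by Batz, Katoen, and Orhan~\cite{BKO25} for piecewise linear quantities
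with supremum and infimum quantifiers, and by Keisler~\cite{Kei24} for
continuous logic. Both works interpolate between two quantities of which one
bounds the other. Kraj\'{\i}\v{c}ek~\cite{Kra17} obtained circuits that separate
large subsets of two disjoint sets from random resolution refutations, and
Papamakarios~\cite{Pap26} proved feasible disjunction for random resolution by a
minimax argument. There the proof is random and the conjunction is
unsatisfiable. We are not aware of earlier bounds on both errors of an SSAT
interpolant.

In this article, we ask for generalized interpolants such that
$A\wedge\neg\Int$ has probability at most $\alpha$ and $\Int\wedge B$ has
probability at most $\beta$. We say that a construction has \emph{loss}
$\lambda$ if it succeeds whenever $\alpha\beta\ge\lambda p$. Loss $1$ is the best
possible, and it makes both errors at most $\sqrt p$. One would like to compute
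interpolants with loss $1$ efficiently for all prefixes. We show that this is
impossible for two separate reasons, and we determine what holds instead.
\begin{enumerate}
\item Call a shared existential variable \emph{critical} if its block of
existential quantifiers is preceded by local variables of both $A$ and $B$. With
$k$ critical variables, the optimal loss is exactly $2^k$
(Theorems~\ref{thm:exist} and~\ref{thm:optimal}). A shape of prefix allows
errors $\sqrt p$ if it has no critical variable, and otherwise allows no bound
that tends to $0$ with $p$.
\item For every prefix, an S-resolution derivation with $t$ satisfying leaves
yields a generalized interpolant with linearly many gates and loss $t^2$
(Theorem~\ref{thm:real}). If the satisfying part of the derivation is a tree,
the loss is $t$, which is optimal (Theorem~\ref{thm:budget}).
\item For a class of prefixes that includes those of bounded model checking, the
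computed interpolant has loss $1$. This remains true for \emph{relaxed}
derivations, which only prove an upper bound on the probability and can be
exponentially shorter. In general, a relaxed derivation of size $s$ gives loss
$2^ks^d$, where $d$ is at most the number of existential blocks
(Corollary~\ref{cor:loss}).
\item The exponential dependence on $d$ cannot be avoided. Even for $k=0$,
computing interpolants with loss $2^{n^{1-\varepsilon}}$ from relaxed derivations
over $n$ variables is $\oplus\mathrm P$-hard under randomized reductions
(Theorem~\ref{thm:hard}).
\end{enumerate}
We use three known tools: the optimality condition for log-optimal
portfolios~\cite{BC80,LRR24}, Pudl\'ak's interpolation rules~\cite{Pud97} as
extended in~\cite{TF12}, and the sum-check protocol~\cite{LFKN92}. The latter is
run by two provers with opposite claims, as in refereed games~\cite{FK97}.

\paragraph{Structure of the article.}
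Section~\ref{sec:ssat} fixes notation. Section~\ref{sec:def} defines
interpolants with error bounds and settles their existence.
Section~\ref{sec:comp} presents the two algorithms and the hardness result.
Section~\ref{sec:app} applies the results to probabilistic reachability, and
Section~\ref{sec:concl} lists the questions that remain open.

\section{Stochastic Boolean satisfiability}
\label{sec:ssat}

An SSAT formula $\Q:\varphi$ consists of a prefix $\Q=Q_1x_1\ldots Q_nx_n$ and
a formula $\varphi$ in conjunctive normal form over $x_1,\ldots,x_n$. Each $Q_i$
is either $\exists$ or a randomized quantifier $\R^q$ with rational $0<q<1$. We
write $0,1$ for $\false,\true$ and identify a formula with its indicator
function. It is convenient to define the semantics for every function $h$ from
assignments to $[0,\infty]$, with the convention $\infty\cdot0=0$. For the empty
prefix, $Pr(\Q:h)$ is the constant $h$, and
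\[
Pr(Qx\,\Q:h)=Q\big(Pr(\Q:h[0/x]),\,Pr(\Q:h[1/x])\big),
\]
where $\exists(r_0,r_1)=\max(r_0,r_1)$ and $\R^q(r_0,r_1)=(1-q)r_0+qr_1$.

We use the following elementary facts without further mention. The map
$h\mapsto Pr(\Q:h)$ is monotone, subadditive, and positively homogeneous. A
quantifier may be deleted if $h$ does not depend on its variable. Two adjacent
existential quantifiers commute, as do two adjacent randomized ones, and
replacing $\exists x\,\R^qy$ by $\R^qy\,\exists x$ cannot decrease the value. A
\emph{strategy} chooses each existential variable as a function of the earlier
variables. The value $Pr(\Q:h)$ is the maximum of the expectation of $h$ over
all strategies, and it does not change if strategies may toss private coins.

Throughout, $\varphi=A\wedge B$, and the variables are partitioned into the
\emph{$A$-local} variables $V_A$, the \emph{$B$-local} variables $V_B$, and the
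\emph{shared} variables $V_{A,B}$. The formula $A$ contains no variable of $V_B$,
and $B$ contains no variable of $V_A$. The partition is part of the input, and
we do not require every variable to occur. We write $\Q_A$ for the sequence of
$A$-local quantifiers, $\Q_{>i}$ for $Q_{i+1}x_{i+1}\ldots Q_nx_n$, and $h[\tau]$
for the restriction of $h$ by a partial assignment $\tau$. A \emph{block} is a
maximal run of consecutive existential quantifiers.

\section{Craig interpolants with error bounds}
\label{sec:def}

Let $A^\exists$ and $B^\exists$ arise from $A$ and $B$ by quantifying their local
variables existentially. Following~\cite[Definition~2.1]{TF12}, a formula $\Int$
over $V_{A,B}$ is a \emph{generalized Craig interpolant} for $(A,B)$ if
\[
(A^\exists\wedge\neg B^\exists)\Rightarrow\Int
\qquad\text{and}\qquad
\Int\Rightarrow(A^\exists\vee\neg B^\exists).
\]
The following notion also restricts $\Int$ on $A^\exists\wedge B^\exists$.

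\begin{defi}[Interpolant with error bounds]
A formula $\Int$ over $V_{A,B}$ is an \emph{$(\alpha,\beta)$-interpolant} for
$\Q:(A\wedge B)$ if
\[
Pr(\Q:A\wedge\neg\Int)\le\alpha
\qquad\text{and}\qquad
Pr(\Q:\Int\wedge B)\le\beta .
\]
We call the two probabilities the \emph{$A$-error} and the \emph{$B$-error} of
$\Int$.
\end{defi}

The $(0,0)$-interpolants are the classical ones. An $(\alpha,\beta)$-interpolant
certifies $Pr(\Q:A\wedge B)\le\alpha+\beta$ by two claims, each of which involves
only one of the parts. Exchanging $A$ with $B$ turns $\Int$ into $\neg\Int$ and
exchanges the errors. For an example, consider
\begin{equation}\label{eq:example}
\exists x\ \R^{\epsilon}a\ \R^{\epsilon}b:(A\wedge B)
\qquad\text{with}\qquad A=(x\vee a),\quad B=(\neg x\vee b),
\end{equation}
which has probability $\epsilon$. Every formula over $x$ is a generalized Craig
interpolant. Each of $\true$, $\false$, and $\neg x$ has an error equal to $1$,
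whereas $x$ is an $(\epsilon,\epsilon)$-interpolant.

Whether small errors can be achieved depends on the order of the quantifiers.

\begin{defi}[Critical variable]
A shared existential variable is \emph{critical} if some $A$-local variable and
some $B$-local variable occur to the left of its block.
\end{defi}

We first construct an interpolant from $A$ alone, paying for all shared
existential variables. If all quantifiers are randomized, one can take the set
of shared assignments under which $A$ has probability above $\alpha$ and apply
Markov's inequality. In general this conditional probability depends on the
strategy, and we use a log-optimal one.

\begin{lem}\label{lem:uniform}
Let $\Q$ have at most $k$ shared existential variables, and let $\alpha>0$. For
every $A$ there is a formula $\Int$ over $V_{A,B}$ such that
$Pr(\Q:A\wedge\neg\Int)\le\alpha$ and, for every $B$,
\[
Pr(\Q:\Int\wedge B)\le\frac{2^k}{\alpha}\,Pr(\Q:A\wedge B).
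\]
\end{lem}

\begin{proof}
Let $x$ range over the assignments to the shared randomized variables, and let
$\mu(x)>0$ be the probability of $x$. Let $y$ range over the at most $2^k$
assignments to the shared existential variables. For functions $f,g$ of $(x,y)$,
put $\langle f,g\rangle=\sum_{x,y}\mu(x)f(x,y)g(x,y)$.

An \emph{$A$-strategy} is a probability distribution over the strategies for the
prefix without the $B$-local variables. Its \emph{profile} $f(x,y)$ is the
probability, given $x$, that it chooses $y$ and satisfies $A$. The profiles form
a polytope $K_A$. Define $K_B$ in the same way. For each formula $J$ over
$V_{A,B}$,
\[
Pr(\Q:A\wedge J)=\max_{f\in K_A}\langle f,J\rangle,
\qquad
Pr(\Q:J\wedge B)=\max_{g\in K_B}\langle J,g\rangle .
\]

Play an $A$-strategy with profile $f$ and a $B$-strategy with profile $g$ side by
side. The first one sets the shared existential variables, while the second one
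works with private copies of them. This is a strategy for $\Q$ with private
coins. Given $x$, the two runs are independent. If both succeed and choose the
same $y$, then $A\wedge B$ holds. Therefore
\begin{equation}\label{eq:joint}
\langle f,g\rangle\le Pr(\Q:A\wedge B)\qquad\text{for all }f\in K_A,\ g\in K_B .
\end{equation}

Let $D$ be the set of pairs $(x,y)$ at which some profile in $K_A$ is positive.
By convexity, some profile is positive on all of $D$. Hence
$\sum_{(x,y)\in D}\mu(x)\ln f(x,y)$ attains its maximum over $K_A$ at a profile
$f^*$ that is positive on $D$. For $f\in K_A$, the derivative at $f^*$ in the
direction $f-f^*$ is not positive, that is,
\begin{equation}\label{eq:kelly}
\sum_{(x,y)\in D}\mu(x)\frac{f(x,y)}{f^*(x,y)}\le\sum_{(x,y)\in D}\mu(x)\le2^k .
\end{equation}
Put $\delta=\alpha/2^k$ and let $\Int$ express $f^*>\delta$. On $D$ we have
$\neg\Int\le\delta/f^*$, so \eqref{eq:kelly} gives
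$\langle f,\neg\Int\rangle\le2^k\delta=\alpha$ for all $f\in K_A$. Moreover
$\Int\le f^*/\delta$, so \eqref{eq:joint} gives
$\langle\Int,g\rangle\le Pr(\Q:A\wedge B)/\delta$ for all $g\in K_B$.
\end{proof}

\begin{thm}[Existence of interpolants]\label{thm:exist}
Let $\Q:(A\wedge B)$ have $k$ critical variables, and let $\alpha,\beta>0$
satisfy $\alpha\beta\ge2^k\,Pr(\Q:A\wedge B)$. Then some generalized Craig
interpolant for $(A,B)$ is an $(\alpha,\beta)$-interpolant.
\end{thm}

\begin{proof}
Consider the last block that contains a non-critical shared variable. By
symmetry, assume that no $A$-local variable precedes it. Reorder this block so
that its shared variables come first, and split $\Q=\Q_1\Q_2$ directly after
them. If there is no such block, let $\Q_1$ be empty. Then $\Q_1$ contains no
$A$-local variable, and all shared existential variables of $\Q_2$ are critical.

For an assignment $\tau$ to the variables of $\Q_1$, the formula $A[\tau]$ depends
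only on the shared part of $\tau$. For each such shared part, apply
Lemma~\ref{lem:uniform} to $\Q_2$ and $A[\tau]$, and combine the results by case
distinction into one formula $J$ over $V_{A,B}$. For every $\tau$,
\[
Pr(\Q_2:(A\wedge\neg J)[\tau])\le\alpha,
\qquad
Pr(\Q_2:(J\wedge B)[\tau])\le\frac{2^k}{\alpha}\,Pr(\Q_2:(A\wedge B)[\tau]).
\]
Applying the quantifiers of $\Q_1$ shows that $J$ is an
$(\alpha,\beta)$-interpolant. Finally,
$\Int=(J\vee\neg B^\exists)\wedge A^\exists$ is a generalized Craig interpolant.
Its errors are no larger, since $A\wedge\neg\Int$ implies $A\wedge\neg J$ and
$\Int\wedge B$ implies $J\wedge B$.
\end{proof}

The \emph{type} of a variable records whether it is $A$-local, $B$-local, or
shared, and whether it is existential or randomized. A \emph{shape} is a finite
sequence of types. A prefix has this shape if it arises by replacing each entry
with a non-empty run of variables of that type. Whether a prefix has a critical
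variable depends only on its shape.

\begin{thm}[Optimality]\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item For all $k\ge0$, $\alpha,\beta\in(0,1)$, and $\lambda<2^k$, there is a
formula with $k$ critical variables and
$\alpha\beta\ge\lambda\,Pr(\Q:A\wedge B)$ that has no
$(\alpha,\beta)$-interpolant.
\item For every shape with critical variables and every $k\ge1$, there is a
formula of this shape with probability $2^{-k}$ such that the two errors of
every formula over $V_{A,B}$ add up to at least $1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose rationals $\alpha'\in(\alpha,1)$ and $\beta'\in(\beta,1)$ with
$\lambda\alpha'\beta'2^{-k}\le\alpha\beta$. For vectors $\vect a,\vect b,\vect y$
of $k$ variables each, consider
\begin{equation}\label{eq:tight}
\exists\vect a\ \R^{1/2}\vect b\ \exists\vect y\ \R^{\alpha'}a_0\ \R^{\beta'}b_0:
\underbrace{(\vect y=\vect a)\wedge a_0}_{A}\ \wedge\
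\underbrace{(\vect y=\vect b)\wedge b_0}_{B}.
\end{equation}
Its probability is $\alpha'\beta'2^{-k}$. If $\Int$ is false for some $\vect y$,
its $A$-error is $\alpha'>\alpha$. Otherwise its $B$-error is $\beta'>\beta$.

(2) Let every run have length $k$ and let every randomized variable be fair. Let
$\vect y$ be a run of critical variables and $\vect x$ the randomized run
directly before its block. Choose an $A$-local run $\vect a$ and a $B$-local run
$\vect b$ before this block, taking $\vect a=\vect x$ if $\vect x$ is $A$-local
and $\vect b=\vect x$ if $\vect x$ is $B$-local. Put $B=(\vect y=\vect b)$. Put
$A=(\vect y=\vect a\oplus\vect x)$ if $\vect x$ is shared, and
$A=(\vect y=\vect a)$ otherwise. In each case, $A\wedge B$ can be satisfied by a
choice of $\vect y$ exactly if $\vect x$ takes one value determined by earlier
variables. So the probability is $2^{-k}$.

Choose all existential variables other than $\vect y$ uniformly at random, and
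choose $\vect y$ so as to satisfy $A$. Then $A$ always holds and the shared
variables are uniformly distributed. Hence the $A$-error of $\Int$ is at least
the fraction of assignments that falsify $\Int$. In the same way, the $B$-error
is at least the fraction of assignments that satisfy $\Int$.
\end{proof}

The two theorems give a dichotomy. For a shape without critical variables, every
formula of probability $p$ has a $(\sqrt p,\sqrt p)$-interpolant. For every
other shape, no bound on the two errors tends to $0$ with $p$ independently of
the number of variables.

\section{Computation of interpolants with error bounds}
\label{sec:comp}

The construction of Section~\ref{sec:def} solves an optimization problem of
exponential size. We now extract interpolants from derivations. As usual, they
are represented by circuits, so that subformulae can be shared.

\subsection{Resolution for SSAT}

S-resolution, in the form given in~\cite[Section~3.1]{TF12}, derives
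non-tautological clauses $c^p$ annotated with a number $p$. Its rules are the
following.
\begin{description}
\item[(R.1)] Derive $c^0$ for a clause $c$ of $A$ or of $B$.
\item[(R.2)] Derive $c^1$ if every assignment that falsifies $c$ satisfies
$A\wedge B$.
\item[(R.3)] From $(c_0\vee x)^{p_0}$ and $(c_1\vee\neg x)^{p_1}$ derive
$(c_0\vee c_1)^{Q(p_0,p_1)}$, where $Q$ is the quantifier of the \emph{pivot}
$x$, provided that $x$ lies to the right of all variables of $c_0\vee c_1$.
\end{description}
We call derivations in this calculus \emph{exact}. The empty clause
$\emptyset^p$ with $p=Pr(\Q:A\wedge B)$ always has an exact
derivation~\cite[Theorem~3.3]{TF12}. In a \emph{relaxed} derivation, R.2 may be
applied to any non-tautological clause. This variant is also pointed out
in~\cite{TF12}. Every exact derivation is a relaxed one.

Fix a relaxed derivation of $\emptyset^p$, viewed as a directed acyclic graph
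with $s$ nodes, all reachable from the root $\emptyset^p$. Let $p_u$ be the
annotation of node $u$. If $u$ is derived by R.3, its successors $u_0$ and $u_1$
are the premises containing $x$ and $\neg x$, respectively. The other nodes are
\emph{$A$-leaves} and \emph{$B$-leaves}, derived by R.1, and \emph{open leaves},
derived by R.2. Let $t$ be the number of open leaves. In an exact derivation,
these are the satisfying leaves mentioned in the introduction.

We read the graph as a branching program in the standard way. An assignment
starts at the root and moves from $u$ to $u_e$ if it gives the pivot the value
$e$. For an assignment $\tau$ to $x_1,\ldots,x_i$, let $u(\tau)$ be the first node
on this path that is a leaf or has its pivot to the right of $x_i$.

\begin{lem}\label{lem:path}
Along every path, the pivots are distinct and occur in the order of the prefix.
An assignment that reaches an $A$-leaf falsifies $A$, and one that reaches a
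$B$-leaf falsifies $B$. Moreover, $Pr(\Q:A\wedge B)\le p$. If the derivation is
exact, then $A\wedge B$ is equivalent to the disjunction of the negated clauses
of the open leaves.
\end{lem}

\begin{proof}
The pivot of $u$ occurs in the clauses of $u_0$ and $u_1$, so the side condition
of R.3 gives the first claim. The clause of $u_e$ adds to the literals of $u$
only the literal that is false when the pivot has value $e$. Hence an assignment
falsifies every clause on its path. In particular, every model of $A\wedge B$
reaches an open leaf and falsifies its clause. Let $O$ be the indicator of
reaching an open leaf. Downward induction on $i$ gives
$Pr(\Q_{>i}:O[\tau])=p_{u(\tau)}$, so $Pr(\Q:A\wedge B)\le Pr(\Q:O)=p$. The last
claim now follows from the condition of R.2.
\end{proof}

An exact derivation thus contains a disjunctive normal form of $A\wedge B$.
Relaxed derivations can be exponentially shorter. For instance, the encoding in
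Lemma~\ref{lem:automata} below gives them polynomial size for a parity
constraint, which needs exponentially many terms.

\subsection{Interpolating resolution with error budgets}

The algorithm of~\cite{TF12} assigns a formula $I_u$ to each node. It puts
$I_u=\false$ at $A$-leaves and $I_u=\true$ at $B$-leaves, and at a node with
pivot $x$ it applies Pudl\'ak's rule
\[
I_u=\begin{cases}
I_{u_0}\vee I_{u_1}&\text{if }x\in V_A,\\
I_{u_0}\wedge I_{u_1}&\text{if }x\in V_B,\\
(x\vee I_{u_0})\wedge(\neg x\vee I_{u_1})&\text{if }x\in V_{A,B}.
\end{cases}
\]
For an exact derivation, the formula at the root is a generalized Craig
interpolant, whatever formulae over $V_{A,B}$ are placed at the open
leaves~\cite[Lemmas~2.2 and~3.4]{TF12}. We use this freedom to control both
errors. Call a derivation \emph{solution-tree-like} if each node with positive
annotation is used at most once as a premise. Clauses with annotation $0$, such
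as learned conflict clauses, may be reused freely.

\begin{thm}[Interpolation with error budgets]\label{thm:budget}
Given a solution-tree-like relaxed derivation of $\emptyset^p$ with $t$ open
leaves and rationals $\alpha,\beta\ge0$ with $\alpha\beta\ge tp$, one can label
the open leaves with constants in polynomial time such that the formula at the
root is an $(\alpha,\beta)$-interpolant. For $t=2^k$, the factor $t$ cannot be
decreased, even for exact derivations.
\end{thm}

\begin{proof}
Let $t_u$ be the number of open leaves reachable from $u$. Then $t_u=0$ exactly
if $p_u=0$, and $t_u=t_{u_0}+t_{u_1}$ at inner nodes. We assign budgets
$(\alpha_u,\beta_u)$ from the root downwards. The root receives $(\alpha,\beta)$,
and all other nodes with annotation $0$ receive $(0,0)$. If $u$ has pivot $x$ and
$p_u>0$, then each successor $v$ receives
\[
(\alpha_v,\beta_v)=\begin{cases}
(\alpha_up_v/p_u,\ \beta_ut_v/t_u)&\text{if }x\notin V_B,\\
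(\alpha_ut_v/t_u,\ \beta_up_v/p_u)&\text{if }x\in V_B.
\end{cases}
\]
The two rules agree when $p_v=0$, and they preserve
$\alpha_u\beta_u\ge t_up_u$. At an open leaf $u$ we therefore have $\alpha_u\ge1$
or $\beta_u\ge1$. We put $I_u=\false$ if $\alpha_u\ge1$, and $I_u=\true$
otherwise.

We show by downward induction on $i$ that, for each assignment $\tau$ to
$x_1,\ldots,x_i$ and $u=u(\tau)$,
\[
Pr(\Q_{>i}:(A\wedge\neg I_u)[\tau])\le\alpha_u,
\qquad
Pr(\Q_{>i}:(I_u\wedge B)[\tau])\le\beta_u .
\]
For $i=n$, the node $u$ is a leaf, and the claim follows from
Lemma~\ref{lem:path} and the choice of labels. Let $i<n$, $x=x_{i+1}$, and
$Q=Q_{i+1}$. If $x$ is not the pivot of $u$, both extensions of $\tau$ lead to
$u$, and the claim is inherited. So let $x$ be the pivot.

Suppose $x\in V_A$. Since $\neg I_u$ implies both $\neg I_{u_0}$ and
$\neg I_{u_1}$, the first probability is at most
$Q(\alpha_{u_0},\alpha_{u_1})\le\alpha_u$. The formulae $I_{u_0}\wedge B$ and
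$I_{u_1}\wedge B$ do not depend on $x$, and their disjunction is $I_u\wedge B$.
So the second probability is at most $\beta_{u_0}+\beta_{u_1}\le\beta_u$. The
case $x\in V_B$ is symmetric. If $x$ is shared, then $I_u$ agrees with $I_{u_e}$
under $x=e$, and the two probabilities are at most
$Q(\alpha_{u_0},\alpha_{u_1})\le\alpha_u$ and
$Q(\beta_{u_0},\beta_{u_1})\le\beta_u$. The case $i=0$ proves the first assertion.

For the second one, take an exact derivation for formula~\eqref{eq:tight} and
unfold it into a tree. Flipping one variable of a model never gives a model, so
the clause of each open leaf is falsified by a single assignment. The open
leaves therefore correspond one to one to the $2^k$ models, and the proof of
Theorem~\ref{thm:optimal}(1) applies.
\end{proof}

\subsection{Real-valued interpolating resolution}

Budgets cannot be passed down in this way if positive nodes are reused. For
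arbitrary derivations, we replace the formula $I_u$ by a function $F_u$ from
assignments to $V_{A,B}$ into $[0,\infty]$. We put $F_u=0$ at $A$-leaves, $F_u=1$
at open leaves, and $F_u=\infty$ at $B$-leaves. At a node with pivot $x$ and
quantifier $Q$, we put
\begin{equation}\label{eq:F}
F_u(z)=\begin{cases}
Q\big(F_{u_0}(z),F_{u_1}(z)\big)&\text{if }x\in V_A,\\
\min\big(F_{u_0}(z),F_{u_1}(z)\big)&\text{if }x\in V_B,\\
F_{u_{z(x)}}(z)&\text{if }x\in V_{A,B}.
\end{cases}
\end{equation}
Let $F$ be the function at the root, and let $\Int_\theta$ express $F>\theta$.
Rule~\eqref{eq:F} defines a circuit with one gate per node. All its finite
values lie in $[0,1]$, and their denominators divide the product of the
denominators of the probabilities in $\Q$. For rational $\theta$, a Boolean
circuit for $\Int_\theta$ can thus be built in polynomial time.

The conditions $F>0$ and $F=\infty$ are the two interpolants
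of~\cite[Corollary~3.6]{TF12}, obtained by labeling all open leaves $\true$ or
all $\false$. The formulae $\Int_\theta$ form a chain between them. The next
lemma gives the meaning of $F$.

\begin{lem}\label{lem:F}
For an assignment $z$ to $V_{A,B}$, let $f(z)=Pr(\Q_A:A[z])$. Then
$F(z)\ge f(z)$. If the derivation is exact, then $F(z)=f(z)$ for
$z\models B^\exists$, and $F(z)=\infty$ for
$z\models A^\exists\wedge\neg B^\exists$.
\end{lem}

\begin{proof}
Follow $z$ at shared pivots, and fix one successor at each node with a $B$-local
pivot. Each assignment $a$ to $V_A$ then leads to a leaf, whose value we denote
by $h(a)$. As pivots occur in the order of the prefix, $Pr(\Q_A:h)$ is computed
by~\eqref{eq:F} with each minimum replaced by the chosen argument. Hence
$F(z)\le Pr(\Q_A:h)$, with equality if all choices are minimizing.

The path of $a$ is the path of some total assignment extending $a$ and $z$. If
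$(a,z)\models A$, it does not end in an $A$-leaf, so $h(a)\ge1$. Minimizing
choices now give $F(z)\ge f(z)$.

Let the derivation be exact. If $(b,z)\models B$, choose the successors according
to $b$. No $B$-leaf is reached, and an open leaf is reached only if
$(a,z)\models A$. Thus $h\le A[z]$ and $F(z)\le f(z)$. If
$z\models A^\exists\wedge\neg B^\exists$, take minimizing choices and some $a$
with $(a,z)\models A$. Its path ends neither in an $A$-leaf nor in an open leaf.
So $h(a)=\infty$ and $F(z)=\infty$.
\end{proof}

Two parameters of the prefix govern the errors. Let $m$ be the number of shared
existential variables that are preceded by a randomized $A$-local variable. Call
a block \emph{exposed} if it contains an $A$-local variable and some shared
variable lies to the right of the block. Let $d$ be the number of exposed
blocks.

\begin{thm}[Real-valued interpolation]\label{thm:real}
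Let a relaxed derivation of $\emptyset^p$ with $s$ nodes be given, and put
$\kappa_A=2^m$ and $\kappa_B=s^d$. Then $Pr(\Q:F\cdot B)\le\kappa_Bp$, and for
every real $\theta>0$,
\[
Pr(\Q:A\wedge\neg\Int_\theta)\le\kappa_A\,\theta,
\qquad
Pr(\Q:\Int_\theta\wedge B)\le\kappa_B\,p/\theta .
\]
If the derivation is exact and has $t$ open leaves, then $\Int_\theta$ is a
generalized Craig interpolant, and the same bounds hold with
$\kappa_A=\min(2^m,t)$ and $\kappa_B=\min(s^d,t)$.
\end{thm}

\begin{proof}
We begin with the $A$-error, which does not involve the $B$-local variables. By
subadditivity, it is at most the sum of the $2^m$ values obtained by fixing the
$m$ variables in the definition of $m$. In each summand, move the remaining
shared quantifiers to the front, keeping their order. No existential quantifier
has to pass a randomized $A$-local one, so the value does not decrease. The
$A$-local quantifiers then evaluate to $f(z)\cdot\neg\Int_\theta(z)$, which is at
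most $\theta$ by Lemma~\ref{lem:F}. Hence the $A$-error is at most $2^m\theta$.

Since $\Int_\theta\le F/\theta$, the bound on the $B$-error follows from the bound
on $Pr(\Q:F\cdot B)$. For an assignment $\tau$ to $x_1,\ldots,x_i$, put
\[
W(\tau)=Pr\big(\Q_{>i}:(F_{u(\tau)}\cdot B)[\tau]\big).
\]
We consider only those $i$ for which $x_i$ and $x_{i+1}$ do not lie in a common
exposed block. Let $d_i$ be the number of exposed blocks in $\Q_{>i}$. We prove
\begin{equation}\label{eq:W}
W(\tau)\le s^{d_i}\,p_{u(\tau)}
\end{equation}
by downward induction on $i$. The case $i=0$ is the desired bound. For $i=n$, the
node $u(\tau)$ is a leaf. Then $W(\tau)=0$ at an $A$-leaf, $W(\tau)=0$ at a
$B$-leaf because $\tau$ falsifies $B$, and $W(\tau)\le1$ at an open leaf.

Let $i<n$, $u=u(\tau)$, $x=x_{i+1}$, and $Q=Q_{i+1}$. Assume first that $x$ is not
in an exposed block, and let $\tau_e$ extend $\tau$ by $x=e$. If $x$ is not the
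pivot of $u$, read $u_0=u_1=u$. In either case $u(\tau_e)=u_e$,
$p_u=Q(p_{u_0},p_{u_1})$, and~\eqref{eq:F} holds. It suffices to show
$W(\tau)\le Q(W(\tau_0),W(\tau_1))$. There are three cases.
\begin{itemize}
\item If $x$ is shared or $B$-local, then $F_u\le F_{u_e}$ under $x=e$, and the
inequality follows by monotonicity.
\item If $x$ is $A$-local and randomized, then $F_u\cdot B$ is the corresponding
convex combination of $F_{u_0}\cdot B$ and $F_{u_1}\cdot B$. None of these depends
on $x$, so the inequality follows by subadditivity and homogeneity.
\item If $x$ is $A$-local and existential, then all later shared variables lie in
its block. Once the rest of the block is assigned, $F_{u_0}$ and $F_{u_1}$ are
constants. By homogeneity, their maximum can be taken out of the remaining
quantifiers, and it commutes with the maximum over the block. So
$W(\tau)=\max(W(\tau_0),W(\tau_1))$.
\end{itemize}
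Assume now that $x_{i+1},\ldots,x_j$ is an exposed block, so that $d_i=d_j+1$.
Fix an assignment $\rho$ to this block. Let $U$ be the set of nodes
$u(\tau\rho')$, where $\rho'$ ranges over the assignments to the block that differ
from $\rho$ only on $V_A$. Unfolding~\eqref{eq:F} through the block, and bounding
each minimum by the argument selected by $\rho$, gives
$F_u\le\max_{v\in U}F_v\le\sum_{v\in U}F_v$ on all extensions of $\tau\rho$. The
function $F_v\cdot B$ does not depend on $V_A$. Thus the induction hypothesis,
applied to some $\tau\rho'$ with $u(\tau\rho')=v$ for each $v\in U$, yields
\[
Pr\big(\Q_{>j}:(F_u\cdot B)[\tau\rho]\big)\le\sum_{v\in U}s^{d_j}p_v\le s^{d_j+1}p_u .
\]
Here we used $|U|\le s$, and $p_v\le p_u$, which holds because all pivots in the
block are existential. Taking the maximum over $\rho$ proves~\eqref{eq:W}.

Finally, let the derivation be exact. By Lemma~\ref{lem:F}, $F=\infty$ on
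$A^\exists\wedge\neg B^\exists$ and $F=0$ on $\neg A^\exists\wedge B^\exists$. So
$\Int_\theta$ is a generalized Craig interpolant. By Lemma~\ref{lem:path},
$A\wedge B$ is a disjunction of $t$ satisfiable conjunctions of literals. For the
$j$-th one, let $T_j$ be its $A$-local part and $S_j$ its shared part, and let
$w_j=Pr(\Q_A:T_j)$ be the probability of the randomized literals of $T_j$. Then
$T_j\wedge S_j$ implies $A$, and $A\wedge B^\exists$ implies
$\bigvee_j(T_j\wedge S_j)$.

A model $(a,z)$ of $A\wedge\neg\Int_\theta$ satisfies $B^\exists$, since
$F(z)<\infty$. It therefore satisfies some $T_j\wedge S_j$, and then
$w_j\le f(z)\le F(z)\le\theta$. Hence $A\wedge\neg\Int_\theta$ implies the
disjunction of those $T_j$ with $w_j\le\theta$, and the $A$-error is at most
$t\theta$. On $B^\exists$ we have $F=f\le\sum_jw_jS_j$, and so
\[
Pr(\Q:F\cdot B)\le\sum_jw_j\,Pr(\Q:S_j\wedge B)
\le\sum_jPr(\Q:T_j\wedge S_j\wedge B)\le tp .
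\]
For the middle inequality, take an optimal strategy for $S_j\wedge B$ that ignores
$V_A$, and set the existential variables of $T_j$ as $T_j$ requires. The last
inequality holds because $T_j\wedge S_j\wedge B$ implies $A\wedge B$.
\end{proof}

\begin{cor}[Loss of the computed interpolants]\label{cor:loss}
Let $\Q$ have $k$ critical variables, and let $\alpha,\beta>0$ be rational. An
$(\alpha,\beta)$-interpolant can be computed in polynomial time from a derivation
of $\emptyset^p$ in each of the following cases.
\begin{enumerate}
\item The derivation is exact and $\alpha\beta\ge t^2p$.
\item The derivation is relaxed, $m=d=0$, and $\alpha\beta\ge p$.
\item The derivation is relaxed and $\alpha\beta\ge2^ks^dp$, where $A$ and $B$ are
named such that $m\le k$. Such a naming always exists.
\end{enumerate}
For exact derivations, the result is also a generalized Craig interpolant.
\end{cor}

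\begin{proof}
Take $\theta=\alpha/\kappa_A$ in Theorem~\ref{thm:real}, or any $\theta$ if
$\kappa_A=0$. For (3), name the parts as in the proof of Theorem~\ref{thm:exist}.
Then no randomized $A$-local variable precedes a non-critical shared existential
variable, so $m\le k$.
\end{proof}

The condition $m=d=0$ holds, for instance, if no $A$-local variable precedes a
shared one, or if all variables up to the last shared one are randomized. The
remaining quantifiers may alternate arbitrarily. By
Theorem~\ref{thm:optimal}(1) with $k=0$, the bound in case~(2) is optimal.

\paragraph{Example of real-valued interpolating resolution.}
For formula~\eqref{eq:example}, rule R.1 gives $(x\vee a)^0$ and
$(\neg x\vee b)^0$, and rule R.2 gives $(x\vee\neg a)^1$ and
$(\neg x\vee\neg b)^1$. Resolving on $a$ yields $(x)^\epsilon$, with value
$(1-\epsilon)\cdot0+\epsilon\cdot1=\epsilon$. Resolving on $b$ yields
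$(\neg x)^\epsilon$, with value $\min(\infty,1)=1$. A last step on $x$ yields
$\emptyset^\epsilon$, with $F=1$ if $x$ is true and $F=\epsilon$ otherwise. The two
interpolants of~\cite[Corollary~3.6]{TF12} are $\true$ and $\false$, each with an
error equal to $1$. For $\epsilon\le\theta<1$ we obtain $\Int_\theta=x$.

\subsection{Hardness of interpolation with small loss}

For $k=0$, interpolants with loss $1$ exist, but Corollary~\ref{cor:loss}
guarantees only loss $s^d$ for relaxed derivations. We show that this is close to
the best an efficient algorithm can do. The derivations needed for the proof
come from automata.

\begin{lem}\label{lem:automata}
Let a prefix with $N$ variables and two deterministic layered automata with
$2^b$ states per layer be given, where $b\ge1$. The first automaton reads the
$A$-local and shared variables in the order of the prefix, and the second one
reads the $B$-local and shared variables. Let $p^*$ be the maximum probability
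that both accept. After inserting $b$ existential variables of each local class
behind each variable, one can construct in polynomial time in $2^b$ and the input
size
\begin{enumerate}
\item formulae $A$ and $B$ stating that the respective new variables encode an
accepting run of the respective automaton, and
\item a relaxed derivation of some $\emptyset^p$ with $p\le p^*$ that has
$N\cdot2^{O(b)}$ nodes.
\end{enumerate}
\end{lem}

\begin{proof}
The variables inserted behind $x_i$ hold the two states at layer $i$. An automaton
that does not read $x_i$ keeps its state. For each automaton, each state at layer
$i-1$, each value of $x_i$, and each state bit at layer $i$, we add a
\emph{transition clause} forcing that bit. The clause mentions $x_i$ only if the
automaton reads it, and for $i=1$ it mentions no previous state. Further clauses
exclude the rejecting states at layer $N$.

For a pair $\omega$ of states, let $C_{i,\omega}$ be the clause saying that the
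pair at layer $i$ is not $\omega$. At layer $0$ we consider only the initial pair,
and $C_{0,\omega}$ is empty. Let $p_{i,\omega}$ be the maximum probability that
both automata accept from $\omega$. By downward induction on $i$, we derive a
subclause of $C_{i,\omega}$ with annotation at most $p_{i,\omega}$, which is all of
$C_{i,\omega}$ unless the annotation is $0$. For $i=N$, use R.2 if both states
accept, and R.1 otherwise.

For the step from $i$ to $i-1$, let $x_i=e$ take $\omega$ to $\omega'$. Start from
the clause derived for $(i,\omega')$ and resolve its variables away from right to
left, using the transition clauses for $\omega$ and $e$. These pivots are
existential, so the annotation is unchanged. The result is a subclause of
$C_{i-1,\omega}\vee(x_i\ne e)$, and it is the whole clause if its annotation is
positive. If one of the results for $e=0,1$ lacks $x_i$, it has annotation $0$,
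and we keep it. Otherwise we resolve the two results on $x_i$. In both cases the
invariant is preserved. Each pair $(i,\omega)$ contributes $O(b)$ nodes.
\end{proof}

\begin{thm}[Hardness of small loss]\label{thm:hard}
Let $0<\varepsilon<1$. Suppose that some polynomial-time algorithm outputs a
Boolean circuit for an $(\alpha,\alpha)$-interpolant whenever it is given
\begin{enumerate}
\item a formula with $n$ variables and without shared existential variables,
\item a relaxed derivation of $\emptyset^p$ with at most $n^2$ nodes, and
\item a rational $\alpha>0$ with $\alpha^2\ge2^{n^{1-\varepsilon}}p$.
\end{enumerate}
Then $\oplus\mathrm P\subseteq\mathrm{BPP}$, and hence
$\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{thm}

\begin{proof}
The last implication is the theorem of Valiant and Vazirani~\cite{VV86}, by which
$\mathrm{NP}$ reduces to $\oplus\mathrm P$ under randomized reductions. Deciding
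the parity of the number of models of a 3CNF $\Psi$ is $\oplus\mathrm P$-complete.
We may assume that each variable occurs in at most three clauses, by replacing
its occurrences with copies linked by a cycle of implications. Let $\Psi$ have
$\nu$ variables. After adding trivially true constraints, it has $M-1$
constraints, where $M\ge2$ is a power of two.

Let $\FF$ be the field of characteristic $2$ with $6\nu\le|\FF|<12\nu$. Let
$\phi_j$ be the multilinear polynomial over $\FF$ of the $j$-th constraint, and
let $\Phi=\phi_1\cdots\phi_{M-1}$. Then $\Phi$ has degree at most $3$ in each
variable, and $\sum_{r\in\{0,1\}^\nu}\Phi(r)$ is the parity in question. Put
\[
\Gamma=\{0,\ldots,M-1\}\times\FF,\qquad
\eta=\frac1{32M},\qquad
\gamma=\frac{\eta}{2M^2|\Gamma|}.
\]

\smallskip\noindent\emph{One round.}
Side $A$ starts with the claim $c_0=1$ and side $B$ with the claim $c_0=0$. Both
sides perform the following steps in parallel, each with its own local variables.
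All random choices are uniform and are made by fair coins.
\begin{enumerate}
\item A local random \emph{role} $j\in\{0,\ldots,M-1\}$ is drawn.
\item For $i=1,\ldots,\nu$, local existential variables choose a polynomial $P_i$
of degree at most $3$ with $P_i(0)+P_i(1)=c_{i-1}$. They choose three coefficients,
and the linear coefficient is determined by this equation. Then a shared random
$r_i\in\FF$ is drawn, and the claim becomes $c_i=P_i(r_i)$.
\item Local existential variables choose $w\in\FF$. This determines an
\emph{edge} on $\Gamma$. For $j\ge1$, its tail is $(j-1,w)$ and its head is
$(j,w\,\phi_j(r))$. For $j=0$, its tail is $(M-1,c_\nu)$ and its head is $(0,1)$.
\item Shared random values $v\in\Gamma$, $\iota\in\{0,1\}$, and $\chi\in\{-1,1\}$
are drawn. With brackets denoting indicators, let
\[
D(v)=[\mathrm{tail}=v]-[\mathrm{head}=v],\qquad
S(v)=[\mathrm{tail}=v]+[\mathrm{head}=v].
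\]
Side $A$ puts $\xi=D(v)$ if $\iota=0$ and $\xi=\eta S(v)$ if $\iota=1$. Side $B$
does the opposite. Using local coins, each side passes the round with probability
$(1+\chi\xi)/2$.
\end{enumerate}
Tail and head are distinct, so $|\xi|\le1$. Each $\phi_j$ depends on at most three
of the $r_i$. A side therefore has to remember only a constant number of field
elements, indices, and counters, and it is an automaton with polynomially many
states.

\smallskip\noindent\emph{Both sides rarely pass together.}
Let $\Delta=[\text{the tails agree}]-[\text{the heads agree}]$ for the two edges.
Marking the sides by subscripts, we have
$\sum_v\big(D_A(v)S_B(v)+S_A(v)D_B(v)\big)=2\Delta$. Averaging over $\chi$, $\iota$,
and $v$ shows that, given the edges, both sides pass with probability
\[
\frac14\Big(1+\frac{\eta\Delta}{|\Gamma|}\Big).
\]
If the roles differ, then $\Delta=0$. If both roles equal some $j\ge1$, then equal
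tails imply equal heads, so $\Delta\le0$. If both roles are $0$, the heads agree,
and $\Delta=-1$ unless the final claims agree. As long as the claims differ, the
two polynomials differ and agree in at most three points. The initial claims
differ, so under any strategy the final claims agree with probability at most
$3\nu/|\FF|\le1/2$, given the roles. Thus $\E\Delta\le-1/(2M^2)$, and both sides
pass with probability at most $(1-\gamma)/4$.

\smallskip\noindent\emph{The side with the true claim passes evenly.}
Let this side play the honest prover of the sum-check protocol, that is,
$P_i(X)=\sum_{e\in\{0,1\}^{\nu-i}}\Phi(r_1,\ldots,r_{i-1},X,e)$. Then
$c_\nu=\Phi(r)$. Put $w_j=\phi_1(r)\cdots\phi_j(r)$, with $w_0=1$, and let role
$j\ge1$ choose $w=w_{j-1}$. The edges of the $M$ roles then form the cycle through
the vertices $(j,w_j)$. The average of $D(v)$ over the roles is $0$. The average
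of $S(v)$ is $2/M$ on the cycle and $0$ elsewhere.

Given the shared variables, this side therefore passes with probability $e^Y/2$,
where $Y=\ln(1+2\chi\eta/M)$ on an event of probability $M/(2|\Gamma|)$ that is
independent of $\chi$, and $Y=0$ otherwise. We have $|Y|\le1$. Since
$\ln(1-x)\ge-2x$ for $0\le x\le1/2$,
\[
\E Y=\frac{M}{4|\Gamma|}\ln\Big(1-\frac{4\eta^2}{M^2}\Big)
\ge-\frac{2\eta^2}{M|\Gamma|}=-\frac\gamma8 .
\]

\smallskip\noindent\emph{Repetition.}
Play $L$ rounds one after the other, and let a side accept if it passes all of
them. By Lemma~\ref{lem:automata}, we obtain a formula with $n=Ln_0$ variables and
a relaxed derivation of $\emptyset^p$ with at most $Ls_0$ nodes, where
$p\le4^{-L}(1-\gamma)^L$. The numbers $n_0$ and $s_0$ are polynomial in the size of
$\Psi$ and independent of $L$. All shared variables are fair coins. Choose a
polynomially bounded integer
\[
L\ge\max\big(512/\gamma^2,\ (3n_0/\gamma)^{1/\varepsilon},\ s_0\big)
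\qquad\text{and put}\qquad
\alpha=2^{-L}(1-\gamma/3)^L .
\]
The derivation has at most $n^2$ nodes. As $(1-\gamma/3)^2\ge(1+\gamma/3)(1-\gamma)$,
\[
\alpha^2\ge(1+\gamma/3)^Lp\ge2^{\gamma L/3}p\ge2^{n^{1-\varepsilon}}p .
\]
So the assumed algorithm returns an $(\alpha,\alpha)$-interpolant $\Int$.

Suppose that the parity is $1$, and let side $A$ play honestly in each round. Given
the shared variables, it accepts with probability $2^{-L}e^{Y_1+\cdots+Y_L}$, where
the $Y_i$ are independent copies of $Y$. By Chebyshev's inequality, their sum is
below $-\gamma L/4$ with probability at most $64/(\gamma^2L)\le1/8$. Writing $\Prob$
for the uniform distribution on the shared variables, we obtain
\[
2^{-L}e^{-\gamma L/3}\ \ge\ \alpha\ \ge\ Pr(\Q:A\wedge\neg\Int)
\ \ge\ 2^{-L}e^{-\gamma L/4}\big(\Prob(\neg\Int)-1/8\big).
\]
Hence $\Prob(\neg\Int)\le1/8+e^{-\gamma L/12}\le1/4$. If the parity is $0$, the same
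argument for side $B$ gives $\Prob(\Int)\le1/4$. Evaluating $\Int$ at a random
assignment thus returns the parity with probability at least $3/4$.
\end{proof}

On these instances $d\le n$ and $s\le n^2$. So unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, the factor $s^d$ in Corollary~\ref{cor:loss}
cannot be replaced by $s^{d^{1-\varepsilon}}$ for any $\varepsilon>0$.

\section{Application to probabilistic state reachability}
\label{sec:app}

Consider a finite Markov decision process encoded as in~\cite[Section~4.1]{TF12}.
The existential variables $\vect s_i$ hold the state after $i$ steps. The
variables $\vect t_i$ hold the existentially chosen action and the randomized
outcome of step $i$. The prefix lists
$\vect s_0,\vect t_1,\vect s_1,\ldots,\vect t_K,\vect s_K$ in this order. For
$0\le j<K$, put
\begin{align*}
B&=\mathit{Init}(\vect s_0)\wedge\bigwedge_{i=1}^{j}
\mathit{Trans}(\vect s_{i-1},\vect t_i,\vect s_i),\\
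A&=\bigwedge_{i=j+1}^{K}\mathit{Trans}(\vect s_{i-1},\vect t_i,\vect s_i)
\wedge\bigvee_{i=j}^{K}\mathit{Target}(\vect s_i).
\end{align*}
The shared variables are $\vect s_j$, so $F$ is a function of the state.

\begin{cor}\label{cor:mdp}
Let $F$ be computed from a relaxed derivation of $\emptyset^p$ for this formula.
For every state $z$, the maximum probability of reaching a target state from $z$
within $K-j$ steps is at most $F(z)$. Under every scheduler, the expectation of
$F$ at the state reached after $j$ steps is at most $p$.
\end{cor}

\begin{proof}
No $A$-local variable precedes a shared one, so $m=d=0$. The first claim is
Lemma~\ref{lem:F}. The second claim is the bound $Pr(\Q:F\cdot B)\le p$ of
Theorem~\ref{thm:real}.
\end{proof}

For each $\theta>0$, the formula $\Int_\theta$ thus describes a set of states with
two properties. From outside the set, the target is reached within $K-j$ steps
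with probability at most $\theta$. The process is inside the set at step $j$ with
probability at most $p/\theta$. The choice made for reachability analysis
in~\cite{TF12}, labeling all open leaves $\true$, corresponds to $\theta=0$, where
the second property is lost.

The corollary also gives a sufficient test for unbounded safety, in analogy with
McMillan's fixed point test. Let the target states be absorbing and put
$G=\min(F,1)$, so that $G=1$ on the target. Suppose that no action increases the
expectation of $G$ in one step from any state. By induction on the number of
steps, $G(z)$ then bounds the probability of ever reaching the target from $z$.
By Corollary~\ref{cor:mdp}, this probability is at most $p$ for the initial state.
We do not claim that the test succeeds for every derivation.

\section{Conclusion and future work}
\label{sec:concl}

We strengthened generalized Craig interpolation for SSAT by bounds on both
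errors. The optimal loss is $2^k$ for $k$ critical variables, and this classifies
all shapes of prefixes. The derivations that previously gave a generalized
interpolant give one with polynomial loss for every prefix. The loss is optimal
for solution-tree-like derivations and for the prefixes of bounded model
checking. For relaxed derivations with many alternations, interpolants with loss
$1$ may exist although even subexponential loss $2^{n^{1-\varepsilon}}$ is hard to
achieve.

Two quantitative questions remain open. For exact derivations that reuse
positive clauses, the best loss achievable in polynomial time lies between $t$
and $t^2$. For relaxed derivations without critical variables,
Theorem~\ref{thm:hard} rules out errors close to $\sqrt p$, but it does not rule
out errors $s^{O(1)}p^c$ for a constant $0<c<1/2$. It would also be of interest to
extend rule~\eqref{eq:F} to the setting with theories of~\cite{MF14}.

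\begin{thebibliography}{LFKN92}

\bibitem[BC80]{BC80}
Robert~M. Bell and Thomas~M. Cover.
Competitive optimality of logarithmic investment.
\emph{Mathematics of Operations Research}, 5(2):161--166, 1980.

\bibitem[BKO25]{BKO25}
Kevin Batz, Joost-Pieter Katoen, and Nora Orhan.
Quantifier elimination and Craig interpolation, quantitatively.
arXiv:2501.15156, 2025.

\bibitem[Cra57]{Cra57}
William Craig.
Linear reasoning. A new form of the Herbrand-Gentzen theorem.
\emph{Journal of Symbolic Logic}, 22(3):250--268, 1957.

\bibitem[FK97]{FK97}
Uriel Feige and Joe Kilian.
Making games short.
In \emph{Proceedings of STOC 1997}, pages 506--516. ACM, 1997.

\bibitem[Kei24]{Kei24}
H.~Jerome Keisler.
Continuous Craig interpolation.
arXiv:2412.12065, 2024.

\bibitem[Kra97]{Kra97}
Jan Kraj\'{\i}\v{c}ek.
Interpolation theorems, lower bounds for proof systems, and independence results
for bounded arithmetic.
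\emph{Journal of Symbolic Logic}, 62(2):457--486, 1997.

\bibitem[Kra17]{Kra17}
Jan Kraj\'{\i}\v{c}ek.
A feasible interpolation for random resolution.
\emph{Logical Methods in Computer Science}, 13(1), 2017.

\bibitem[LFKN92]{LFKN92}
Carsten Lund, Lance Fortnow, Howard Karloff, and Noam Nisan.
Algebraic methods for interactive proof systems.
\emph{Journal of the ACM}, 39(4):859--868, 1992.

\bibitem[LMP01]{LMP01}
Michael~L. Littman, Stephen~M. Majercik, and Toniann Pitassi.
Stochastic Boolean satisfiability.
\emph{Journal of Automated Reasoning}, 27(3):251--296, 2001.

\bibitem[LRR24]{LRR24}
Martin Larsson, Aaditya Ramdas, and Johannes Ruf.
The numeraire e-variable and reverse information projection.
arXiv:2402.18810, 2024.

\bibitem[McM03]{McM03}
Kenneth~L. McMillan.
Interpolation and SAT-based model checking.
In \emph{Proceedings of CAV 2003}, volume 2725 of \emph{LNCS}, pages 1--13.
Springer, 2003.

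\bibitem[MF14]{MF14}
Ahmed Mahdi and Martin Fr\"anzle.
Generalized Craig interpolation for stochastic satisfiability modulo theory
problems.
In \emph{Reachability Problems (RP 2014)}, LNCS. Springer, 2014.

\bibitem[Pap85]{Pap85}
Christos~H. Papadimitriou.
Games against nature.
\emph{Journal of Computer and System Sciences}, 31(2):288--301, 1985.

\bibitem[Pap26]{Pap26}
Theodoros Papamakarios.
Feasible disjunction for random resolution.
arXiv:2609.10602, 2026.

\bibitem[Pud97]{Pud97}
Pavel Pudl\'ak.
Lower bounds for resolution and cutting plane proofs and monotone computations.
\emph{Journal of Symbolic Logic}, 62(3):981--998, 1997.

\bibitem[TF10]{TF10}
Tino Teige and Martin Fr\"anzle.
Resolution for stochastic Boolean satisfiability.
In \emph{Proceedings of LPAR-17}, volume 6397 of \emph{LNCS}, pages 625--639.
Springer, 2010.

\bibitem[TF12]{TF12}
Tino Teige and Martin Fr\"anzle.
Generalized Craig interpolation for stochastic Boolean satisfiability problems
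with applications to probabilistic state reachability and region stability.
\emph{Logical Methods in Computer Science}, 8(2:16):1--32, 2012.

\bibitem[VV86]{VV86}
Leslie~G. Valiant and Vijay~V. Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoretical Computer Science}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
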